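\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}

\title{The fluctuations of the height of record-biased trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A record-biased tree is the binary search tree of a random permutation of size $n$ in which every record carries a weight $\theta$. Corsini proved that its height is asymptotic to $\max\{c^*\log n,\,\theta\log(1+n/\theta)\}$, where $c^*=4.311\ldots$, and asked for the fluctuations. We find the expected height up to an additive constant, uniformly in $n$ and $\theta$. We also find the law of the height up to $o(1)$ in total variation, however $\theta$ depends on $n$. As $\theta$ increases, the fluctuations are successively a randomly shifted Gumbel variable, an exponential variable, the maximum of a Brownian motion with drift, a Gaussian variable, and a Poisson variable. At $\theta=c^*$ they are half-normal. For every fixed $\theta$, we expand the expected height up to $o(1)$.
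\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textit{record} of a permutation $\pi$ of $\{1,\ldots,n\}$ is an entry that exceeds all earlier entries. A \textit{record-biased permutation}~\cite{ABNP} with parameter $\theta>0$ takes the value $\pi$ with probability proportional to $\theta^{\mathrm{record}(\pi)}$, where $\mathrm{record}(\pi)$ counts the records. The case $\theta=0$ is defined by continuity. Inserting $\pi(1),\ldots,\pi(n)$ into a binary search tree produces the \textit{record-biased tree} $T_{n,\theta}$. Its height $H=h(T_{n,\theta})$ is the largest depth of a node. The root has depth $0$, and the empty tree has height $-1$.

The number $R$ of records is also the number of nodes on the rightmost path of the tree. Its mean and variance are
\[
\mu=1+\sum_{1\leq i<n}\frac{\theta}{\theta+i}\,,\qquad v^2=\sum_{1\leq i<n}\frac{\theta i}{(\theta+i)^2}\,.
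\]
Let $c=c^*=4.311\ldots$ be the root of $c\log(2e/c)=1$ in $[2,\infty)$. Corsini~\cite{Corsini} proved that $H/\max\{c\log n,\mu\}\to1$ in probability and in $L^p$, for any sequence $\theta=\theta_n$. He suggested that $H$ should have bounded variance when $\theta<c$ and obey a central limit theorem when $\theta>c$, and he left the case $\theta_n\to c$ without a prediction. We confirm both suggestions and settle all remaining cases.

Throughout, $\lambda=\log(c/2)=1-1/c$ and $b=3/(2\lambda)=1.953\ldots$, and for $n\geq2$ we set
\[
t=\log n\,,\qquad\delta=\theta-c\,,\qquad a=\delta\sqrt{t/c}\,,\qquad L=\frac{t}{1+\delta_+^2t}\,,
\]
where $\delta_+=\max\{\delta,0\}$. Let $B$ be a standard Brownian motion, let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and for $x\geq0$ put
\[
\psi(x)=\E\Big[\max_{0\leq s\leq1}(B_s-xs)\Big]=\varphi(x)-x\Phi(-x)+\frac{2\Phi(x)-1}{2x}\,.
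\]
Thus $\psi(0)=\sqrt{2/\pi}$ and $\psi(x)\leq1/(2x)$.

\begin{thm}\label{thm:mean}
Uniformly over $n\geq2$ and $\theta\in[0,\infty)$,
\[
\E[H]=\max\{c\log n,\,\mu\}+\psi(|a|)\sqrt{c\log n}-b\log(1+L)+O(1)\,.
\]
\end{thm}

To describe the law of $H$, we need the known results for $\theta=1$, which also serve as inputs to our proofs. Let
\[
m(s)=cs-b\log(1+s)\,,
\]
so that $0<c-b\leq m'\leq c$ on $[0,\infty)$. For $\ell\geq1$, let $G(\ell)=1+h(T_{\ell-1,1})$.

\begin{thm}[Reed, Drmota, Chauvin and Drmota, Corre]\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] There is $\eta_0>0$ such that $\sup_{\ell\geq1}\E\big[e^{\eta_0|G(\ell)-m(\log\ell)|}\big]<\infty$.
\item[(b)] There is a random variable $Z\in(0,\infty)$ such that, with $F(x)=\E[\exp(-Ze^{-\lambda x})]$,
\[
\lim_{\ell\to\infty}\ \sup_{k\in\mathbb Z}\big|\P(G(\ell)\leq k)-F(k-m(\log\ell))\big|=0\,.
\]
\end{enumerate}
\end{thm}

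Part (a) combines the estimate of the mean in~\cite{Reed} with exponential concentration around the mean~\cite{CD,Drmota03,Drmota09}. Part (b) is from~\cite{Corre}.

For $0\leq\theta<c$, take independent variables $(U_j,Z_j)_{j\geq0}$, where $Z_j$ is a copy of $Z$ and $U_j$ is $\mathrm{Beta}(\theta,1)$ and independent of $Z_j$ (with $U_j=0$ if $\theta=0$). Define
\[
Q_j=U_0\cdots U_{j-1}(1-U_j)\,,\qquad F_\theta(x)=\E\bigg[\exp\Big(-e^{-\lambda x}\sum_{j\geq0}(c/2)^jQ_j^{c-1}Z_j\Big)\bigg]\,.
\]
We will see that the series converges almost surely, so $F_\theta$ is the distribution function of a randomly shifted Gumbel variable. In the next theorem, $a$, $\mu$ and $v$ are evaluated at $(n,\theta_n)$, and $\TV$ is the total variation distance between laws.

\begin{thm}\label{thm:law}
Let $(\theta_n)$ be non-negative and $H=h(T_{n,\theta_n})$. Define $x_n$, $s_n$ and $Y$ by the following table.
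\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c|l}
&\text{Assumption}&x_n&s_n&Y\\\hline
\mathrm{(i)}&\theta_n\to\theta\in[0,c)&m(\log n)&1&\text{distribution function }F_\theta\\
\mathrm{(ii)}&\theta_n\to c,\ a\to-\infty&m(\log n)&c/(2(c-\theta_n))&\text{exponential of mean }1\\
\mathrm{(iii)}&a\to\alpha\in\mathbb R&m(\log n)&\sqrt{c\log n}&\max_{0\leq s\leq1}(B_s+\alpha s)\\
\mathrm{(iv)}&a\to+\infty,\ \theta_n=o(n^2)&\mu&v&\text{standard normal}
\end{array}
\]
In each of these cases, $(H-x_n)/s_n$ is bounded in $L^p$ for every $p<\infty$, and
\[
\TV\big(H,\lceil x_n+s_nY\rceil\big)\longrightarrow0\,.
\]
In the last case, \textup{(v)} $n^2/(2\theta_n)\to\gamma\in[0,\infty)$, the variable $n-1-H$ converges in total variation and with all moments to the Poisson law of mean $\gamma$.
\end{thm}

Every subsequence of $(\theta_n)$ has a further subsequence falling in one of the five cases, so the list is complete. In particular, it implies the main theorem of~\cite{Corsini}. When $\theta$ is fixed, we can also resolve the bounded term in Theorem~\ref{thm:mean}.

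\begin{thm}\label{thm:fixed}
Fix $\theta\geq0$. As $n\to\infty$,
\[
\E[H]=\begin{cases}
c\log n-b\log\log n+\omega_\theta(m(\log n))+o(1)&\text{if }\theta<c\,,\\
c\log n+\sqrt{(2c/\pi)\log n}-b\log\log n+K_c+o(1)&\text{if }\theta=c\,,\\
\theta\log n+K_\theta+o(1)&\text{if }\theta>c\,.
\end{cases}
\]
In these three cases, $\Var(H)$ equals $\tilde\omega_\theta(m(\log n))+o(1)$, $(c(1-2/\pi)+o(1))\log n$ and $(\theta+o(1))\log n$, respectively. Here the $K_\theta$ are constants, and $\omega_\theta,\tilde\omega_\theta$ are continuous $1$-periodic functions.
\end{thm}

\subsection{Overview of the proofs}

As in~\cite{ABC,Corsini}, we split the tree into its rightmost path and the left subtrees attached to it. On a logarithmic scale, the subtree sizes along this path resemble a Poisson process $(N_s)_{s\geq0}$ of rate $\theta$. Let $\tau_1<\tau_2<\cdots$ be its jump times, let $\tau_0=0$, and set
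\[
X_s=N_s-cs\,,\qquad M_s=\max_{0\leq u\leq s}X_u\,,\qquad V(s)=N_s+m(t-s)\,.
\]
Let $\sigma$ be the almost surely unique time in $[0,t]$ at which $X_\sigma=M_t$. It is one of the $\tau_i$. A branch that leaves the rightmost path when $ne^{-s}$ nodes remain can reach a depth of about $V(s)$. The central result is that the height is within a bounded distance of
\[
V(\sigma)=ct+M_t-b\log(1+t-\sigma)\,.
\]

\begin{prop}\label{prop:main}
There are $\eta,C>0$ such that, for all $n\geq2$ and $\theta\in[0,2c]$, the tree and the process $N$ can be coupled so that $\E\big[e^{\eta|H-V(\sigma)|}\big]\leq C$.
\end{prop}

A union bound over all left subtrees would lose a multiple of $\log\log n$ here. To avoid this loss, we show that only boundedly many of them compete, whatever the drift of $X$. Let
\[
\cN_t(x)=\{s\in[0,t]:X_s\geq M_t-x\}\,.
\]

\begin{lemma}\label{lem:near}
There is $C>0$ such that, for all $\theta\in[0,2c]$, all $t\geq0$ and all integers $x\geq1$,
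\[
\E\bigg[\sum_{i,j\geq0}\one\{\tau_i,\tau_j\in\cN_t(x)\}\,(1+|\tau_i-\tau_j|)^{1/4}\bigg]\leq Cx^9\,.
\]
\end{lemma}

For large $\theta$, we compare the height directly with the number of records.

\begin{prop}\label{prop:large}
For each $\theta_0>c$ there are $\eta,C>0$ such that $\E[e^{\eta|H-R|}]\leq C$ for all $n\geq2$ and $\theta\geq\theta_0$. If $\theta>c$ is fixed, then $H-R$ converges in law. If $\theta_n\to\infty$, then $\P(H=R-1)\to1$.
\end{prop}

Section~\ref{sec:path} constructs the coupling and studies $X$. Section~\ref{sec:height} proves the two propositions and deduces the theorems. The letter $C$ denotes constants that may change from line to line. They never depend on $n$ or $\theta$, but may depend on $\theta_0$ when it is present.

\subsection{Related work}

Record-biased permutations were introduced by Auger, Bouvel, Nicaud and Pivoteau~\cite{ABNP}. The closest work to ours is~\cite{Corsini}, and we know of no sharper result on the height for general $\theta$. For $\theta=1$, Devroye~\cite{Devroye} found the first order and Reed~\cite{Reed} the second. Drmota~\cite{Drmota03} described the law with an implicit centring, which Corre~\cite{Corre} made explicit using A\"id\'ekon's theorem~\cite{Aidekon}. Heights have also been studied for Mallows permutations~\cite{ABC} and permuton samples~\cite{CDF}.

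The rightmost path acts as a single particle that emits branching populations. When the emitting particles also branch, one obtains reducible two-type models, whose logarithmic corrections have phase transitions as well~\cite{BM,MR}.

Several of our tools are classical. The Bernoulli variables of Section~\ref{subsec:gen} are those of the Feller coupling~\cite{ABT}. We use the ballot theorem of Tak\'acs~\cite{Takacs} and the Kac--Spitzer formula~\cite{Spitzer}. Lemma~\ref{lem:local} is a version of the known description of a L\'evy process near its extremum~\cite{Bertoin93}. The passage from weak convergence to total variation follows a standard smoothing idea; see~\cite{RR}.

\section{Properties of the rightmost path}\label{sec:path}

\subsection{Generating record-biased trees}\label{subsec:gen}

By~\cite[Proposition~1.4]{Corsini}, the right subtree of the root of $T_{n,\theta}$ has size $i\in\{0,\ldots,n-1\}$ with probability $\frac{\theta}{\theta+i}\prod_{i<k<n}\frac{k}{\theta+k}$, where $0/0=1$. Given this size, the left and right subtrees are independent copies of $T_{n-1-i,1}$ and $T_{i,\theta}$.

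Iterating gives the following construction. Let $\xi_0=1$, and let $(\xi_i)_{i\geq1}$ be independent Bernoulli variables with means $\theta/(\theta+i)$. List $\{i<n:\xi_i=1\}$ as $n_1>\cdots>n_R=0$, and put $n_0=n$ and $\ell_j=n_j-n_{j+1}$. For $0\leq j<R$, the node at depth $j$ on the rightmost path is the root of a subtree of size $n_j$, and its left subtree has size $\ell_j-1$. Therefore
\begin{equation}\label{eq:H}
H=\max_{0\leq j<R}(j+G_j)\,,
\end{equation}
where, given $\xi$, the $G_j$ are independent with the laws of $G(\ell_j)$. Let $\cJ$ be the set of indices attaining this maximum.

\begin{lemma}\label{lem:coupling}
For $\theta\leq2c$, one can couple $\xi$ and $N$ so that
\[
D=\max_{1\leq k\leq n}\Big|\sum_{k\leq i<n}\xi_i-N_{\log(n/k)}\Big|\qquad\text{satisfies}\qquad\E[e^D]\leq C\,.
\]
\end{lemma}

\begin{proof}
For $1\leq i<n$, let $\tilde\xi_i$ count the jumps of $N$ in $(\log\frac n{i+1},\log\frac ni]$. These are independent Poisson variables with means $\theta\log(1+1/i)=\E[\xi_i]+O(i^{-2})$. Couple each $\xi_i$ with $\tilde\xi_i$, independently over $i$, so that $\P(\xi_i\neq\tilde\xi_i)\leq Ci^{-2}$. Then
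\[
\E\big[e^{|\xi_i-\tilde\xi_i|}\big]\leq1+e\,\P(\xi_i\neq\tilde\xi_i)+\E\big[e^{\tilde\xi_i};\tilde\xi_i\geq2\big]\leq1+Ci^{-2}\,.
\]
Since $D\leq\sum_i|\xi_i-\tilde\xi_i|$, taking the product over $i$ proves the lemma.
\end{proof}

We use this coupling whenever $\theta\leq2c$, with $(G_j)$ independent of $N$ given $\xi$. For $j<R$, let $t_j=\log(n/n_j)\in[0,t]$, and let $\hat t_j$ be the last of the $\tau_i$ in $[0,t_j]$. Since $j=\sum_{n_j\leq i<n}\xi_i$, we have
\begin{equation}\label{eq:D}
|j-N_{\hat t_j}|\leq D\,,\qquad|R-1-N_t|\leq D\,.
\end{equation}

\subsection{Near-maximal times}

The ballot theorem~\cite{Takacs} states that, for $u>0$,
\begin{equation}\label{eq:ballot}
\P(M_u=0\mid N_u)=\frac{(-X_u)_+}{cu}\,.
\end{equation}

\begin{lemma}\label{lem:q}
For all $\theta\geq0$, $u\geq0$ and integers $y\geq1$,
\[
q_u(y):=\P(M_u\leq y,\ X_u\geq-y)\leq Cy^4(1+u)^{-3/2}\,.
\]
\end{lemma}

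\begin{proof}
The bound is trivial for $u<y^2$, so let $u\geq y^2$. Suppose first that $\theta=c$. By Stirling's formula and~\eqref{eq:ballot}, the event
\[
\{N_{y^2}=\lfloor cy^2-y\rfloor,\ M_{y^2}=0\}
\]
has probability at least $1/(Cy^2)$. On this event, $X_{y^2}\in(-y-1,-y]$. Following it by a path of the kind counted by $q_u(y)$ gives
\[
\frac{q_u(y)}{Cy^2}\leq\P\big(M_{u+y^2}=0,\ X_{u+y^2}\geq-2y-1\big)\leq\frac{2y+1}{cu}\cdot\frac{Cy}{\sqrt u}\,.
\]
The last step uses~\eqref{eq:ballot} and $\max_k\P(N_{u+y^2}=k)\leq C/\sqrt u$. This proves the bound for $\theta=c$.

For general $\theta$, on $\{N_u=k\}$ the density of the path on $[0,u]$ with respect to rate $c$ is $(\theta/c)^ke^{-(\theta-c)u}$. It is largest at $\theta=k/u$, so it is at most
\[
\exp\Big(k\log\frac k{cu}-k+cu\Big)\leq\exp\Big(\frac{(k-cu)^2}{cu}\Big)\,.
\]
On the event defining $q_u(y)$ we have $|k-cu|\leq y\leq\sqrt u$, so the density is at most $e^{1/c}$.
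\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
We first show that, for any stopping time $\rho$,
\begin{multline}\label{eq:cut}
\E\bigg[\sum_{j:\tau_j>\rho}\one\{\rho,\tau_j\in\cN_t(x)\}(1+\tau_j-\rho)^{1/4}\bigg]\\
\leq\theta\int_0^t(1+u)^{1/4}q_u(x+1)\,\P\big(\rho\in\cN_{t-u}(x)\big)\,du\,.
\end{multline}
If $\rho$ and $\tau_j=\rho+u$ both lie in $\cN_t(x)$, then:
\begin{enumerate}
\item $\rho\leq t-u$ and $M_\rho\leq X_\rho+x$;
\item $X_{\rho+s}-X_\rho\leq x$ for $s<u$, and $X_{(\rho+u)-}-X_\rho\geq-x-1$;
\item $X_{\tau_j+s}-X_{\tau_j}\leq x$ for $s\leq t-u-\rho$.
\end{enumerate}
Apply the strong Markov property at $\rho$ and the Mecke formula to the jump at $\rho+u$. The sum becomes an integral against $\theta\,du$, and the paths in (2) and (3) become independent copies of $X$, independent of the past before $\rho$. Condition (2) has probability at most $q_u(x+1)$. If we delete the middle path and join the other two, conditions (1) and (3) say exactly that $\rho\in\cN_{t-u}(x)$. This proves~\eqref{eq:cut}. By Lemma~\ref{lem:q}, $\int_0^\infty(1+u)^{1/4}q_u(x+1)\,du\leq Cx^4$.

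For integers $k\geq0$, let $\rho_k=\inf\{s:X_s\geq k\}$. When $\rho_k$ is finite, $X_{\rho_k}\in[k,k+1]$. So for any $w$, at most $x+3$ indices $k$ satisfy $\rho_k\in\cN_w(x+1)$. If $\tau_j\in\cN_t(x)$ and $k=\max\{0,\lfloor X_{\tau_j}\rfloor\}$, then $\rho_k\leq\tau_j$ and $\rho_k\in\cN_t(x+1)$. Summing~\eqref{eq:cut} over $\rho=\rho_k$, with $x+1$ in place of $x$, we obtain for every $t$
\[
\E\big[\#\{j:\tau_j\in\cN_t(x)\}\big]\leq(x+3)(1+Cx^4)\leq Cx^5\,.
\]
This bounds the diagonal terms of the lemma. Summing~\eqref{eq:cut} over $\rho=\tau_i$, and using the last display at the times $t-u$, bounds the other terms by $Cx^9$.
\end{proof}

\subsection{Location and value of the maximum}

Let $\kappa(z)=\log\E[e^{-zX_1}]=cz+\theta(e^{-z}-1)$. Then
\begin{equation}\label{eq:kappa}
-\delta z+\theta z^2/3\leq\kappa(z)\leq-\delta z+\theta z^2/2\qquad(0\leq z\leq1)\,.
\end{equation}
The process $e^{-zX_s-\kappa(z)s}$ is a martingale. For any real $z$ with $\kappa(z)\leq0$, the maximal inequality gives
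\begin{equation}\label{eq:super}
\P\Big(\sup_{s\geq u}(-zX_s)\geq y\Big)\leq e^{u\kappa(z)-y}\,.
\end{equation}
For $y\geq0$, let $S_y=\inf\{s:-X_s>y\}$. As $-X$ has no upward jumps, optional stopping gives
\begin{equation}\label{eq:passage}
\E[e^{-\kappa(z)S_y}]=e^{-zy}\qquad\text{if }z>0\text{ and }\kappa(z)>0\,.
\end{equation}
Finally, Doob's inequality gives
\begin{equation}\label{eq:doob}
\E[M_u]\leq\delta_+u+2\sqrt{\theta u}\,.
\end{equation}
We will also use time reversal: $(X_{t-s}-X_t)_{s\leq t}$ is a left-continuous copy of $-X$.

\begin{lemma}\label{lem:sigma}
For $\theta\leq2c$, the ratio $\Lambda=(1+t-\sigma)/(1+L)$ satisfies $\E[\Lambda+\Lambda^{-1/4}]\leq C$.
\end{lemma}

\begin{proof}
If $\delta\leq0$, then $L=t$ and $\Lambda\leq1$. If $\delta>0$, time reversal and~\eqref{eq:super} with $z=\delta/\theta$ give $\P(t-\sigma\geq u)\leq e^{-u\delta^2/(2\theta)}$. Hence $\E[t-\sigma]\leq\min\{t,2\theta/\delta^2\}\leq CL$. In both cases $\E[\Lambda]\leq C$.

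For the negative moment, we may assume $L\geq1$, and it suffices to show that
\begin{equation}\label{eq:late}
\P(t-\sigma\leq u)\leq C\sqrt{u/L}\qquad(0<u\leq L/2)\,.
\end{equation}
Adding jumps to $N$ can only increase $\sigma$, so the case $\theta<c$ follows from the case $\theta=c$. Assume that $\delta\geq0$, and note that $\delta\leq L^{-1/2}$. For $z=L^{-1/2}$, \eqref{eq:kappa} gives $\kappa(z)\geq(c/3-1)/L\geq1/(3L)$. By~\eqref{eq:passage},
\begin{equation}\label{eq:stay}
\P\Big(\sup_{s\leq L/2}(-X_s)\leq y\Big)\leq\frac{1-e^{-zy}}{1-e^{-1/6}}\leq\frac{Cy}{\sqrt L}\,.
\end{equation}
If $t-\sigma\leq u$, then
\[
\sup_{s\leq L/2}(X_{t-u-s}-X_{t-u})\leq\sup_{s\leq u}(X_{t-u+s}-X_{t-u})\,.
\]
The two sides are independent, and the right side has the law of $M_u$. By~\eqref{eq:stay} and~\eqref{eq:doob}, the probability of this inequality is at most $C\E[M_u]/\sqrt L\leq C\sqrt{u/L}$.
\end{proof}

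\begin{lemma}\label{lem:EM}
Uniformly in $\theta\leq2c$ and $t>0$, we have $\E[M_t]=\delta_+t+\sqrt{ct}\,\psi(|a|)+O(1)$. When $\theta=c$, the difference $\E[M_t]-\sqrt{2ct/\pi}$ converges as $t\to\infty$.
\end{lemma}

\begin{proof}
If $\theta\leq c/2$, then $\kappa(-1)<0$, so $\E[M_t]\leq1$ by~\eqref{eq:super}. Also $\sqrt{ct}\,\psi(|a|)\leq c/(2|\delta|)\leq1$. We may thus assume $\theta\in[c/2,2c]$.

The Kac--Spitzer formula~\cite{Spitzer}, applied on finer and finer grids, gives $\E[M_t]=\int_0^tf(s)\,ds$ with
\[
f(s)=s^{-1}\E[(X_s)_+]=\delta\,\P(X_s>0)+\theta\,\P(N_s=\lfloor cs\rfloor)\,.
\]
By scaling and time reversal, the maximum of $\sqrt cB_s+\delta s$ on $[0,t]$ has mean $\delta_+t+\sqrt{ct}\,\psi(|a|)$. By the same formula, this mean equals $\int_0^tg(s)\,ds$ with
\[
g(s)=\delta\,\Phi(z)+\sqrt{c/s}\,\varphi(z)\,,\qquad z=\delta\sqrt{s/c}\,.
\]
Both assertions follow once we show that $\int_0^\infty|f-g|\leq C$. The integral over $[0,1]$ is clearly bounded, so let $s\geq1$.

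Write $N_s$ as a sum of $\lceil s\rceil$ independent and identically distributed variables. The non-uniform Berry--Esseen inequality~\cite[Chapter~V]{Petrov} gives
\[
\big|\P(X_s>0)-\Phi(\delta\sqrt{s/\theta})\big|\leq Cs^{-1/2}(1+|z|)^{-3}\,.
\]
Moreover $|\Phi(\delta\sqrt{s/\theta})-\Phi(z)|\leq C|\delta z|e^{-z^2/4}$, which obeys the same bound. Since $\int_0^\infty|\delta|s^{-1/2}(1+|z|)^{-3}ds\leq C$, this handles the first terms of $f$ and $g$.

For the second terms, let $I=\delta-c\log(1+\delta/c)$. Then $I\geq\delta^2/(4c)$ and $I=\delta^2/(2c)+O(|\delta|^3)$. By Stirling's formula,
\[
\theta\,\P(N_s=\lfloor cs\rfloor)=\theta\,(\theta/c)^{\lfloor cs\rfloor-cs}\,e^{-Is}\,\frac{1+O(1/s)}{\sqrt{2\pi cs}}\,.
\]
This differs from $\sqrt{c/s}\,\varphi(z)$ by at most $Cs^{-3/2}+Cs^{-1/2}(|\delta|+|\delta|^3s)e^{-\delta^2s/(4c)}$, whose integral over $[1,\infty)$ is bounded uniformly in $\delta$.
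\end{proof}

\subsection{The critical process near its maximum}

The next lemma is needed only for the constant $K_c$. Let $\Pi_r=\{\tau_i-\sigma:i\geq0\}\cap[-r,r]$.

\begin{lemma}\label{lem:local}
Let $\theta=c$. For all but countably many $r>0$, the pair $(\sigma/t,\Pi_r)$ converges in total variation as $t\to\infty$. The two components of the limit are independent, and the first has the arcsine law.
\end{lemma}

\begin{proof}
Let $p_u^\pm(x)=\P(\sup_{s\leq u}(\pm X_s)\leq x)$. Let $e_q$ be an independent exponential time of rate $q$, and let $z_q>0$ solve $\kappa(z_q)=q$, so that $z_q\sim\sqrt{2q/c}$ as $q\to0$. By~\eqref{eq:passage} and the Wiener--Hopf factorization~\cite[Chapter~VII]{Bertoin}, for fixed $x,z>0$ and $q\to0$,
\[
\E[p^-_{e_q}(x)]=1-e^{-z_qx}\sim x\sqrt{2q/c}\,,\qquad\E[e^{-zM_{e_q}}]=\frac{q(z_q-z)}{z_q(q-\kappa(z))}\sim\sqrt{cq/2}\,\frac z{\kappa(z)}\,.
\]
By the continuity theorem for Laplace transforms, $q^{-1/2}\E[p^+_{e_q}(x)]$ has a finite limit for all but countably many $x$. The Tauberian theorem for monotone functions (see~\cite[XIII.1 and XIII.5]{Feller} for both) shows that $\sqrt u\,p_u^+(x)$ converges for these $x$, and that $p_u^-(x)\sim x\sqrt{2/(\pi cu)}$. Also $p_u^+(0)\sim(2\pi cu)^{-1/2}$ by~\eqref{eq:ballot}.

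By the Mecke formula, $\sigma$ has density $c\,p_s^-(1)\,p_{t-s}^+(0)$ on $(0,t)$. The density of $\sigma/t$ therefore converges pointwise to $1/(\pi\sqrt{y(1-y)})$ on $(0,1)$. The same formula shows that, given $\sigma=s$, the paths seen forwards from $X_s$ and backwards from $X_{s-}$ are independent. The first is $X$ conditioned to stay at most $0$ for time $t-s$. The second is $-X$ conditioned to stay at most $1$ for time $s$.

With horizon $u>r$, the restrictions of these conditioned paths to $[0,r]$ have densities
\[
\one\{M_r=0\}\frac{p^+_{u-r}(-X_r)}{p^+_u(0)}\qquad\text{and}\qquad\one\Big\{\inf_{w\leq r}X_w\geq-1\Big\}\frac{p^-_{u-r}(1+X_r)}{p^-_u(1)}
\]
with respect to the unconditioned laws. Since $X_r\in\mathbb Z-cr$, both converge almost surely as $u\to\infty$, for all but countably many $r$. The first stays bounded because $-X_r\leq cr$. The second is eventually at most $C(1+N_r)$ by~\eqref{eq:stay}. Hence both converge in $L^1$, and Scheff\'e's lemma completes the proof.
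\end{proof}

\section{The height of record-biased trees}\label{sec:height}

\subsection{Lower bound on the height}

Fix $\eta_1=\min\{\eta_0,1/(8b)\}$.

\begin{lemma}\label{lem:lower}
For $\theta\leq2c$, we have $\E[e^{\eta_1(V(\sigma)-H)}]\leq C$.
\end{lemma}

\begin{proof}
Let $j<R$ be the largest index with $t_j\leq\sigma$, and let $k=\lfloor ne^{-\sigma}\rfloor\geq1$. Then
\[
N_\sigma\leq N_{\log(n/k)}\leq D+\sum_{k\leq i<n}\xi_i\leq D+j+1\,.
\]
As $m$ is increasing, $j+m(\log n_j)\geq V(\sigma)-D-1$.

Now let $J$ be the first index that maximizes $i+m(\log n_i)$ over $i<R$. If $J<R-1$, comparing with $J+1$ gives
\[
1\leq m(\log n_J)-m(\log n_{J+1})\leq c\log(n_J/n_{J+1})\,.
\]
If $J=R-1$, then $n_{J+1}=0$. In both cases $\ell_J\geq(1-e^{-1/c})n_J$, so
\[
H\geq J+G_J\geq V(\sigma)-D-C+\big(G_J-m(\log\ell_J)\big)\,.
\]
The index $J$ depends only on $\xi$. Conditioning on $(\xi,N)$, we conclude by Theorem~\ref{thm:known}(a) and Lemma~\ref{lem:coupling}.
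\end{proof}

\subsection{Upper bounds on the height}

\begin{lemma}\label{lem:upper}
For $\theta\leq2c$,
\[
\E\bigg[\sum_{j<R}e^{\eta_1(j+G_j-V(\sigma)-2D)}\,(1+|\hat t_j-\sigma|)^{1/8}\bigg]\leq C\,.
\]
\end{lemma}

\begin{proof}
We have $\log\ell_j\leq t-\hat t_j$, so~\eqref{eq:D} gives $j+m(\log\ell_j)\leq V(\hat t_j)+D$. It also shows that each $\tau_i$ equals $\hat t_j$ for at most $2D+1$ indices $j$. Moreover, for $s\in[0,t]$,
\[
V(s)-V(\sigma)\leq-(M_t-X_s)+b\log(1+|s-\sigma|)\,.
\]
By Theorem~\ref{thm:known}(a) and $\eta_1b\leq1/8$, the conditional expectation of the sum given $(\xi,N)$ is at most
\[
C(2D+1)e^{-\eta_1D}\sum_{i:\tau_i\leq t}e^{-\eta_1(M_t-X_{\tau_i})}(1+|\tau_i-\sigma|)^{1/4}\,.
\]
The factor in front is bounded. The time $\sigma$ is one of the $\tau_i$ and belongs to every $\cN_t(x)$. By Lemma~\ref{lem:near}, the last sum has mean at most $C\sum_{x\geq1}e^{-\eta_1(x-1)}x^9<\infty$.
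\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By~\eqref{eq:H} and Lemma~\ref{lem:upper}, $\E[e^{\eta_1(H-V(\sigma)-2D)}]\leq C$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:coupling} give $\E[e^{\eta_1(H-V(\sigma))/2}]\leq C$. Lemma~\ref{lem:lower} controls the other tail.
\end{proof}

We record two consequences. First, Proposition~\ref{prop:main} and Lemma~\ref{lem:sigma} show that, for some $\eta>0$,
\begin{equation}\label{eq:approx}
\sup_{n\geq2,\ \theta\leq2c}\E\Big[\exp\big(\eta\,|H-ct-M_t+b\log(1+L)|\big)\Big]<\infty\,.
\end{equation}
Second, the deepest nodes branch off near time $\sigma$:
\begin{equation}\label{eq:loc}
\lim_{r\to\infty}\ \sup_{n\geq2,\ \theta\leq2c}\P\big(\exists j\in\cJ:|\hat t_j-\sigma|>r\big)=0\,.
\end{equation}
Indeed, by Lemma~\ref{lem:upper} and Markov's inequality, this probability is at most
\[
\P(H-V(\sigma)-2D<-x)+Ce^{\eta_1x}r^{-1/8}\,,
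\]
and the first term is uniformly small for large $x$ by Lemmas~\ref{lem:coupling} and~\ref{lem:lower}.

\begin{proof}[Proof of Proposition~\ref{prop:large}]
We read the rightmost path from the bottom. List $\{i\geq0:\xi_i=1\}$ as $0=i_0<i_1<\cdots$. For $r<R$, put $\tilde G_r=G_{R-1-r}$, and note that $\ell_{R-1-r}=\min\{i_{r+1},n\}-i_r$. Then
\[
0\leq H-R+1=\max_{r<R}(\tilde G_r-r)\,.
\]
Choose $\eta\in(0,\eta_0]$ with $\theta_0(1-e^{-\eta})>c\eta$. The variable $i_{r+1}$ is stochastically decreasing in $\theta$. So for $\theta\geq\theta_0$, Theorem~\ref{thm:known}(a) gives
\[
\E\big[e^{\eta(\tilde G_r-r)};r<R\big]\leq w_r:=Ce^{-\eta(r+1)}\,\E_{\theta_0}\big[i_{r+1}^{c\eta}\big]\,.
\]
The event $\{i_{r+1}=i\}$ says that $\xi_i=1$ and $\xi_0+\cdots+\xi_{i-1}=r+1$. Hence
\[
\sum_{r\geq0}w_r=C\sum_{i\geq1}\frac{\theta_0\,i^{c\eta}}{\theta_0+i}\prod_{0\leq k<i}\Big(1-\frac{(1-e^{-\eta})\theta_0}{\theta_0+k}\Big)\leq C\sum_{i\geq1}i^{c\eta-1-\theta_0(1-e^{-\eta})}<\infty\,.
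\]
This proves the moment bound. Since $R-1-r\in\cJ$ requires $\tilde G_r\geq r$, it also gives
\begin{equation}\label{eq:bottom}
\sup_{n\geq2,\ \theta\geq\theta_0}\P(\min\cJ<R-K)\leq\sum_{r\geq K}w_r\longrightarrow0\qquad(K\to\infty)\,.
\end{equation}
For fixed $\theta$ and $K$ we have $\P(i_K<n)\to1$, so $(\tilde G_r)_{r<K}$ converges in total variation. By~\eqref{eq:bottom}, so does $H-R$. If $\theta_n\to\infty$, then $\P(i_K=K)\to1$, so with probability tending to one $\tilde G_r=0$ for all $r<K$. By~\eqref{eq:bottom} again, $\P(H=R-1)\to1$.
\end{proof}

\subsection{The expected height}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
If $\theta\leq2c$, then $\mu=\theta t+O(1)$ by~\eqref{eq:D}, so $\max\{ct,\mu\}=ct+\delta_+t+O(1)$. The result follows from~\eqref{eq:approx} and Lemma~\ref{lem:EM}.

If $\theta\geq2c$, then $\E[H]=\mu+O(1)$ by Proposition~\ref{prop:large}. Since $\mu$ increases with $\theta$, we have $\mu\geq2ct-C$, and so $\max\{ct,\mu\}=\mu+O(1)$. The other two terms are bounded, because $\sqrt{ct}\,\psi(a)\leq c/(2\delta)\leq1/2$ and $L\leq c^{-2}$.
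\end{proof}

\subsection{Convergence of the height}

We treat case (i) of Theorem~\ref{thm:law} first. For cases (ii)--(iv), we prove weak convergence and then strengthen it to total variation. Case (v) comes last.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
\textbf{Case (i).} There is a fixed $z<0$ for which $\kappa(z)$ is eventually negative and bounded away from $0$. By~\eqref{eq:super}, $M_t$ has uniformly exponential tails and $\sigma$ is tight. Since $L=t$ eventually, \eqref{eq:approx} shows that $H-m(t)$ has uniformly exponential tails. If $\hat t_j\leq\sigma+r$, then $j\leq D+N_{\sigma+r}$, so $\max\cJ$ is tight by~\eqref{eq:loc}.

Set $\ell_j=0$ for $j\geq R$, and $G(0)=-\infty$. The formula $\P(n_1\leq k)=\prod_{k<i<n}i/(i+\theta_n)$ shows that $n_1/n$ converges in law to $U_0$. By iteration, $(\ell_j/n)_{j<K}$ converges in law to $(Q_j)_{j<K}$ for each $K$.

Consider integers $k_n$ with $k_n-m(t)\to x$ along a subsequence. If $\ell/n\to q\in[0,1]$, then
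\[
\P(G(\ell)\leq k_n-j)\longrightarrow F(x-j-c\log q)=\E\big[\exp\big(-e^{-\lambda x}(c/2)^jq^{c-1}Z\big)\big]\,.
\]
For $q>0$ this is Theorem~\ref{thm:known}(b). For $q=0$ the limit is $1$, by Theorem~\ref{thm:known}(a). Apply this to the first $K$ terms of~\eqref{eq:H}, and let $K\to\infty$ using the tightness of $\max\cJ$. We obtain
\[
\P(H\leq k_n)\longrightarrow\E\Big[\prod_{j\geq0}F(x-j-c\log Q_j)\Big]=F_\theta(x)\,.
\]
The tightness of $H-m(t)$ forces $F_\theta(x)\to1$ as $x\to\infty$, so the series defining $F_\theta$ is almost surely finite. As $F_\theta$ is continuous, $\P(H\leq k)-F_\theta(k-m(t))\to0$ uniformly over integers $k$ within any fixed distance of $m(t)$. Together with tightness, this is the claimed convergence in total variation.

\medskip
\textbf{Case (ii), weak convergence and moments.} Let $\beta>0$ solve $\kappa(-\beta)=0$. A Taylor expansion gives $\beta\sim2|\delta|/c=1/s_n$ and $\kappa(-\beta/2)\sim-\delta^2/(2c)$. The process $X$ tends to $-\infty$ and has jumps of size $1$, so optional stopping of $e^{\beta X_s}$ yields
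\[
e^{-\beta(y+1)}\leq\P(M_\infty\geq y)\leq e^{-\beta y}\qquad(y\geq0)\,.
\]
By~\eqref{eq:super}, $\P(M_t\neq M_\infty)\leq e^{t\kappa(-\beta/2)}\to0$. Thus $M_t/s_n$ is bounded in every $L^p$ and converges in law to $Y$. Since $L=t$ and $s_n\to\infty$, \eqref{eq:approx} transfers both facts to $(H-x_n)/s_n$.

\medskip
\textbf{Case (iii), weak convergence and moments.} By Donsker's theorem, $(X_{st}/\sqrt{ct})_{s\leq1}$ converges to $(B_s+\alpha s)_{s\leq1}$. Hence $M_t/s_n$ converges in law to $Y$, and it is bounded in every $L^p$ by Doob's inequality. The logarithmic terms are $o(s_n)$, so~\eqref{eq:approx} again applies.

\medskip
\textbf{Case (iv), weak convergence and moments.} For $i\geq\sqrt{\theta_n}\geq1$, the $i$-th term of $v^2$ is at least $1/(4i)$. Since $\theta_n=o(n^2)$, it follows that $v\to\infty$. As $R$ is a sum of independent Bernoulli variables, $(R-\mu)/v$ is asymptotically standard normal and bounded in every $L^p$. It remains to show that $\|H-R\|_p=o(v)$.

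Passing to subsequences, we may assume that $\theta_n\geq\theta_0>c$ or that $\theta_n\to c$. In the first case, apply Proposition~\ref{prop:large}. In the second, $v^2\sim ct$, and we write $ct+M_t=N_t+(M_t-X_t)$. Time reversal and~\eqref{eq:super} with $z=2\delta/\theta_n$ give $\P(M_t-X_t\geq y)\leq e^{-2\delta y/\theta_n}$. By~\eqref{eq:D} and~\eqref{eq:approx},
\[
\|H-R\|_p=O(1/\delta+\log t)=o(\sqrt t)\,.
\]

\medskip
\textbf{Cases (ii)--(iv), total variation.} We claim that
\begin{equation}\label{eq:shift}
\lim_{\rho\to0}\ \limsup_{n\to\infty}\ \max_{1\leq k\leq\lceil\rho s_n\rceil}\TV(H,H+k)=0\,.
\end{equation}
For an integer $n'\in[1,n]$, let $A=\sum_{n'\leq i<n}\xi_i$, so that $j\leq A$ exactly when $n_j\geq n'$. Let
\[
H'=\max\{j-A+G_j:A<j<R\}\,,
\]
with $H'=0$ if there is no such $j$. The conditional law of $H'$ given $\xi$ depends only on $(\xi_i)_{i<n'}$, so $H'$ is independent of $A$. Also $H=A+H'$ whenever $\min\cJ>A$. A sum of independent Bernoulli variables is unimodal, so $\TV(A,A+1)=\max_k\P(A=k)$, which is at most $C/\sqrt{\Var(A)}$ by Fourier inversion. Therefore
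\[
\TV(H,H+k)\leq2\,\P(\min\cJ\leq A)+\frac{Ck}{\sqrt{\Var(A)}}\,.
\]
To prove~\eqref{eq:shift}, it suffices to choose $n'$ so that $\limsup\P(\min\cJ\leq A)$ is as small as we like, while $\liminf\Var(A)/s_n^2>0$. We use the same two subsequences as above.

If $\theta_n\geq\theta_0>c$, take $n'$ to be a large constant. Then $\Var(A)\geq v^2-n'$. For any $K$, we have $R-A=\sum_{i<n'}\xi_i>K$ with probability close to one once $n'$ is large. So~\eqref{eq:bottom} applies.

If $\theta_n\to c$, take $n'=\lceil ne^{-u}\rceil$ with $u=\epsilon s_n^2$ and $0<\epsilon<1/(8c)$. Then $u\to\infty$, eventually $2u\leq t/2$, and $\Var(A)\sim cu$. Every $j\leq A$ has $\hat t_j\leq u$, so~\eqref{eq:loc} gives
\[
\P(\min\cJ\leq A)\leq\P(\sigma\leq2u)+o(1)\,.
\]
In case (iv) we have $L=o(t)$, and the right side tends to $0$ by Lemma~\ref{lem:sigma}. In cases (ii) and (iii), $\sigma\leq2u$ means that $M_t=M_{2u}$. Here $\E[M_{2u}]=O(\sqrt\epsilon\,s_n)$ by~\eqref{eq:doob}, whereas $M_t/s_n$ converges in law to the positive variable $Y$. So $\limsup_n\P(\sigma\leq2u)\to0$ as $\epsilon\to0$. This proves~\eqref{eq:shift}.

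Now put $Y_n=\lceil x_n+s_nY\rceil$. Since $Y$ has a density, weak convergence gives
\[
\epsilon_n:=\sup_k|\P(H\leq k)-\P(Y_n\leq k)|\longrightarrow0\,.
\]
Let $U$ be independent and uniform on $\{1,\ldots,\lceil\rho s_n\rceil\}$. The point probabilities of $H+U$ and $Y_n+U$ differ by at most $2\epsilon_n/(\rho s_n)$. Summing over $|k-x_n|\leq Ks_n$ and using tightness, we get $\TV(H+U,Y_n+U)\to0$ for each fixed $\rho$. By~\eqref{eq:shift}, $\limsup_n\TV(H,H+U)\to0$ as $\rho\to0$. The same holds for $\TV(Y_n,Y_n+U)$, by the continuity of translations in $L^1$ applied to the density of $Y$. Hence $\TV(H,Y_n)\to0$.

\medskip
\textbf{Case (v).} The variable $n-R$ is a sum of independent Bernoulli variables with means $i/(\theta_n+i)$, for $1\leq i<n$. The largest mean tends to $0$ and their sum tends to $\gamma$. So $n-R$ converges to the Poisson law in total variation and with all moments. By Proposition~\ref{prop:large}, $H-R+1$ vanishes with probability tending to one and tends to $0$ in every $L^p$.
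\end{proof}

\subsection{Fixed parameter}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $\theta<c$. By Theorem~\ref{thm:law}(i) and Fatou's lemma, $Y$ has finite moments of all orders. The same theorem then gives both expansions, with
\[
\omega_\theta(x)=\E\big[\lceil x+Y\rceil\big]-x\,,\qquad\tilde\omega_\theta(x)=\Var\big(\lceil x+Y\rceil\big)\,.
\]
These functions are $1$-periodic, and they are continuous because $Y$ has no atoms.

For $\theta\geq c$, the variances follow from cases (iii) and (iv), since $\max_{s\leq1}B_s$ has the law of $|B_1|$. For $\theta>c$, Proposition~\ref{prop:large} shows that $\E[H]-\mu$ converges, and $\mu-\theta\log n$ converges as well.

It remains to treat the mean for $\theta=c$. By Lemmas~\ref{lem:sigma} and~\ref{lem:local}, $\E[\log(1+t-\sigma)]-\log t$ converges. Together with Lemma~\ref{lem:EM}, this shows that
\[
\E[V(\sigma)]-ct-\sqrt{2ct/\pi}+b\log t
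\]
converges. By Proposition~\ref{prop:main}, it now suffices to prove that $H-V(\sigma)$ converges in law. By~\eqref{eq:loc}, it is enough to do so for $H_r-V(\sigma)$, for each fixed $r>0$, where
\[
H_r=\max\{j+G_j:|\hat t_j-\sigma|\leq r\}\,.
\]

Put $d_j=e^{\sigma-\tau_j}-e^{\sigma-\tau_{j+1}}$. For $|\tau_j-\sigma|\leq r$ and $r'\geq r+1$, the set $\Pi_{r'}$ determines $j-N_\sigma$ exactly and $\log d_j$ up to an error $O(e^{r-r'})$. By Lemma~\ref{lem:local}, the finite family of these pairs converges in law, and is asymptotically independent of any function of $\sigma$.

With probability tending to one, $\xi_i=\tilde\xi_i$ for all $t\leq i<n$, we have $t-\sigma\geq\sqrt t$, and $N$ has no gap longer than $\log t$ in $[0,t]$. On this event, and for large $n$, the indices defining $H_r$ are exactly those with $|\tau_j-\sigma|\leq r$. For these indices, $t_j-\tau_j$ and $t_{j+1}-\tau_{j+1}$ lie in $[0,1/t]$. Hence $\log\ell_j=t-\sigma+\log d_j+o_\P(1)$, and
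\[
j+m(\log\ell_j)=V(\sigma)+j-N_\sigma+c\log d_j+o_\P(1)\,.
\]
Let $(W_j)$ be independent of each other and of $(\xi,N)$, with distribution function $F$. By Theorem~\ref{thm:known}, $\TV(G(\ell),\lceil m(\log\ell)+W_0\rceil)\to0$ as $\ell\to\infty$. We can therefore couple so that, with probability tending to one,
\[
H_r=\big\lceil V(\sigma)+\Xi_r+o_\P(1)\big\rceil\,,\qquad\Xi_r=\max_{j:|\tau_j-\sigma|\leq r}\big(j-N_\sigma+c\log d_j+W_j\big)\,.
\]

Modulo $1$, and with $y=1-\sigma/t$, we have $V(\sigma)=cty-b\log t-b\log y+o_\P(1)$. The law of $y$ converges in total variation to a law with a density. By the Riemann--Lebesgue lemma, $\E[e^{2\pi\mathrm ikV(\sigma)}]\to0$ for every integer $k\neq0$. So the pair formed by the fractional part of $V(\sigma)$ and $\Xi_r$ converges in law to an independent pair $(U,\Xi_r^\infty)$, with $U$ uniform on $[0,1]$. Since $U+\Xi_r^\infty$ is almost surely not an integer, $H_r-V(\sigma)$ converges in law to $\lceil U+\Xi_r^\infty\rceil-U$.
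\end{proof}

\section{Future work and open questions}

\begin{itemize}
\item The proofs give no closed form for $K_\theta$. Theorem~\ref{thm:mean} does show that $K_\theta=\frac c{2(\theta-c)}+2b\log(\theta-c)+O(1)$ as $\theta\downarrow c$. We also do not know whether $\omega_\theta$ is constant; the corresponding question for $\theta=1$ is discussed in~\cite{Corre}.
\item Theorem~\ref{thm:law} gives no rate of convergence. In case (i), a rate would require a quantitative form of Theorem~\ref{thm:known}(b).
\end{itemize}

\end{document}
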